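\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mb}{\mathbf}
\newcommand{\Ri}{R_\infty}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Ad}{Ad}

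\title{Twisted conjugacy and finite covers of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lins de Araujo and Santos Rego found solvmanifolds of exponential growth, one in each dimension $k^2+2k$, whose self-homotopy equivalences all have Nielsen number zero. We show that \emph{every} closed solvmanifold of exponential growth has a finite cover with this property. In fact, every self-homotopy equivalence of the cover is homotopic to a diffeomorphism without periodic points. We give explicit examples in every dimension $n\geq 3$ and of every derived length from $2$ to $\lceil\log_2 n\rceil$, while no solvmanifold exceeds $\lceil\log_2 n\rceil+1$. The main step is to prove that a finitely generated soluble linear group over a number field is virtually nilpotent or virtually has property~$\Ri$. We also show that the conjecture of the same authors on soluble $S$-arithmetic groups, which holds over number fields, fails over every global function field.
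\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ partitions $G$ into the \emph{twisted conjugacy classes} $\{hg\varphi(h)^{-1}\mid h\in G\}$. Their number is the \emph{Reidemeister number} $R(\varphi)$, and $G$ has \emph{property}~$\Ri$ if this number is infinite for every automorphism. The notion comes from fixed point theory. The twisted conjugacy classes in the fundamental group of a closed manifold index the fixed point classes of a self-map $f$, and the Nielsen number $N(f)$ counts those classes that are essential.

Gon\c{c}alves and Wong \cite{GW09} used property~$\Ri$ to produce nilmanifolds on which every homeomorphism can be deformed to a map without fixed points, and they asked about solvmanifolds. Examples of small dimension are studied in \cite{GW03,DTV}. Lins de Araujo and Santos Rego \cite[Theorem~1.1]{LS} constructed, for each $k\geq1$, a solvmanifold of dimension $k^2+2k$ whose self-homotopy equivalences all have Nielsen number zero, and whose fundamental group has exponential growth and derived length $\lceil\log_2(k+1)\rceil+1$. For an account of later work, including non-aspherical manifolds with this vanishing property, see \cite{GW26}.

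These results concern particular families. We show that the phenomenon occurs in every commensurability class of solvmanifolds of exponential growth, and in a stronger form. All manifolds below are closed and connected. Let us call a smooth manifold \emph{aperiodic} if each of its self-homotopy equivalences is homotopic to a diffeomorphism that has no periodic point.

\begin{thm}\label{thm:cover}
Let $M$ be a solvmanifold, or more generally an infra-solvmanifold, whose fundamental group is not virtually nilpotent. Then $M$ has an aperiodic finite cover $\widehat M$. In particular, every self-homotopy equivalence of $\widehat M$ has Nielsen number zero and, if $\dim M\geq5$, every homeomorphism of $\widehat M$ is isotopic to one without fixed points.
\end{thm}

Tori show that the hypothesis on $\pi_1(M)$ cannot be omitted. In general the cover cannot be chosen regular, and homotopy equivalences cannot be replaced by maps of nonzero degree; see Example~\ref{exm:sharp}.

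It was left open in \cite[Section~2]{LS} whether there are examples in all dimensions $n\geq3$. Our second theorem treats dimension and derived length together. The growth and the derived length of a manifold are those of its fundamental group, and its \emph{virtual derived length} is the least derived length of a finite cover.

\begin{thm}\label{thm:range}
Let $n\geq3$ and $d\geq2$.
\begin{enumerate}
\item\label{range1} If $d\leq\lceil\log_2n\rceil$, there is an aperiodic solvmanifold of dimension $n$ and exponential growth whose derived length and virtual derived length equal $d$.
\item\label{range2} If $d\geq\lceil\log_2n\rceil+2$, no solvmanifold of dimension $n$ has derived length $d$.
\item\label{range3} Whenever there is a solvmanifold of dimension $n$, exponential growth and virtual derived length $d$, there is an aperiodic one as in \eqref{range1}.
\end{enumerate}
\end{thm}

So aperiodicity puts no restriction at all on dimension and virtual derived length. The manifolds in \eqref{range1} are explicit. They reach derived length $d$ in dimension at most $2^{d-1}+1$, whereas those of \cite{LS} first do so in dimension $4^{d-2}+2^{d-1}$. We do not determine for which $n$ there are solvmanifolds of the one remaining derived length $\lceil\log_2n\rceil+1$; see Remark~\ref{rmk:plustwo}.

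Theorem~\ref{thm:cover} rests on a statement about linear groups. For soluble groups, property~$\Ri$ has mostly been established family by family, for instance for groups of triangular matrices \cite{LS,LS2,DLS}. A general result is due to Gon\c{c}alves and Kochloukova \cite[Theorem~4.3]{GK}. It covers nilpotent-by-abelian groups of type $\mathtt{FP}_\infty$, but excludes the polycyclic ones, and these may indeed fail to have~$\Ri$ even when they grow exponentially \cite{GW03}. Our main technical result shows that such a failure disappears in a suitable subgroup of finite index. We write $\Fit(G)$ for the Fitting subgroup of $G$.

\begin{thm}\label{thm:virtual}
Let $\Gamma$ be a finitely generated, virtually soluble subgroup of $\GL_n(\overline{\Q})$, for example a virtually polycyclic group. If $\Gamma$ is not virtually nilpotent, it has a subgroup $\Lambda$ of finite index such that $\Lambda/\Fit(\Lambda)$ is free abelian of positive rank and every automorphism of $\Lambda$ induces the identity on $\Lambda/\Fit(\Lambda)$. In particular, $\Lambda$ has property~$\Ri$.
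\end{thm}

Finally we turn to $S$-arithmetic groups. Let $\mb B$ be a Borel subgroup of a split connected reductive group $\mb G$ over a global field $\K$, where $\mb G$ is not a torus. Conjecture~5.2 of \cite{LS} predicts that a finitely presented $S$-arithmetic subgroup of $\mb B(\K)$ has~$\Ri$ unless it is virtually polycyclic.

\begin{thm}\label{thm:conj}
The conjecture holds over $\K$ if and only if $\K$ is a number field. More precisely:
\begin{enumerate}
\item\label{conj1} If $\K$ is a number field, every $S$-arithmetic subgroup of $\mb B(\K)$ is virtually polycyclic or has~$\Ri$.
\item\label{conj2} Over every global function field $\K$ there is a counterexample with $\mb G=\PGL_2$ and $|S|=3$.
\item\label{conj3} For every prime $p$, every $\mb G$ as above over $\F_p$ and every $k\geq2$, there is a counterexample of type $\mathtt F_k$ in $\mb B(\F_q(t))$, for some power $q$ of $p$.
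\end{enumerate}
\end{thm}

The new parts are \eqref{conj2} and \eqref{conj3}. Part \eqref{conj1} can be obtained by combining \cite{GK} with \cite{Tiemeyer}, as is done in \cite[Section~5]{LS} for triangular groups over $\Z[1/m]$. We include a short direct proof.

The topological results come first. In Section~\ref{sec:top} we deduce Theorem~\ref{thm:cover} from Theorem~\ref{thm:virtual} and prove Theorem~\ref{thm:range}. Section~\ref{sec:prelim} contains the algebraic tools, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:virtual}. Theorem~\ref{thm:conj} is proved in Section~\ref{sec:arith}, which can be read on its own.

\section{Solvmanifolds and periodic points}\label{sec:top}

We use the following classical facts. A group is the fundamental group of a solvmanifold if and only if it has a finitely generated torsion-free nilpotent normal subgroup with quotient $\Z^k$ for some $k$ \cite{Wang,Auslander}. Solvmanifolds are infra-solvmanifolds, and both classes are closed under finite covers. An infra-solvmanifold is aspherical, and its fundamental group is torsion-free and virtually polycyclic, with Hirsch length equal to the dimension \cite{Baues}. Such a group grows exponentially if and only if it is not virtually nilpotent \cite{Wolf}.

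An \emph{invariant character} of a group $\Gamma$ is a nonzero homomorphism $\chi\colon\Gamma\to\Z$ with $\chi\circ\varphi=\chi$ for all $\varphi\in\Aut(\Gamma)$. It is constant on twisted conjugacy classes, so its existence implies~$\Ri$. This is the criterion used in \cite{GK}.

We shall find invariant characters by means of a canonical representation. For any group $\Gamma$ put
\[
N_\Gamma=\ker(\Gamma\to\Gamma^{\mathrm{ab}}\otimes\Q),\qquad V_\Gamma=(N_\Gamma)^{\mathrm{ab}}\otimes\Q,
\]
and let $L_\Gamma$ be the image of $N_\Gamma$ in $V_\Gamma$. Conjugation gives a representation $\rho\colon\Gamma\to\GL(V_\Gamma)$. It is trivial on $N_\Gamma$, so its image is abelian. As $N_\Gamma$ is characteristic, each $\varphi\in\Aut(\Gamma)$ induces some $\varphi_V\in\GL(V_\Gamma)$, and
\begin{equation}\label{eq:natural}
\varphi_V(L_\Gamma)=L_\Gamma,\qquad \varphi_V\,\rho(\gamma)\,\varphi_V^{-1}=\rho(\varphi(\gamma))\quad\text{for all }\gamma\in\Gamma.
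\end{equation}

\subsection{From Theorem~\ref{thm:virtual} to Theorem~\ref{thm:cover}}

We need the description of infra-solvmanifolds by algebraic hulls; see \cite[Chapter~IV]{Raghunathan} and \cite{Baues}, in particular Theorem~1.4 of the latter.

\begin{thm}[Mostow, Baues]\label{thm:hull}
Let $M$ be an infra-solvmanifold with fundamental group $\Gamma$. There is a linear algebraic $\Q$-group $\mb H$, containing $\Gamma\leq\mb H(\Q)$ as a Zariski dense subgroup, with the following properties. The unipotent radical $\mb U$ of $\mb H$ has dimension $\dim M$. Every automorphism of $\Gamma$ extends to a $\Q$-automorphism of $\mb H$. If $H=U\rtimes T$ is the group of real points of a Levi decomposition $\mb H=\mb U\rtimes\mb T$, then $\Gamma$ acts freely and properly discontinuously on $H/T$, and $M$ is diffeomorphic to $\Gamma\backslash H/T$.
\end{thm}

It is a standard observation that a fibre-preserving map over the identity of the circle can be freed of fixed points by rotating the base; compare \cite[Section~3]{GW26}. The hull allows us to do this with diffeomorphisms.

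\begin{pps}\label{pps:aperiodic}
An infra-solvmanifold whose fundamental group has an invariant character is aperiodic.
\end{pps}

\begin{proof}
Write $M=\Gamma\backslash H/T$ as above and let $\chi$ be the character. Let $\mb H_1$ be the Zariski closure of the graph of $\chi$ in $\mb H\times\mathbb G_a$. The projection $\mb H_1\to\mb H$ is onto, and its kernel is trivial or all of $\mathbb G_a$. The dimension of the unipotent radical of $\mb H_1$ is at most the Hirsch length of $\Gamma$ \cite[Lemma~4.36]{Raghunathan}, which is $\dim\mb U$. So the kernel is trivial, and $\chi$ extends to an algebraic homomorphism. We obtain a surjective homomorphism $\chi\colon H\to\R$, which vanishes on $T$ because $\mb T$ is reductive. It defines a submersion
\[
\pi\colon M\to\R/\Z,\qquad \Gamma hT\mapsto\chi(h)+\Z.
\]
Lifting the unit vector field of $\R/\Z$ gives a flow $(\psi_s)_{s\in\R}$ on $M$ with $\pi\circ\psi_s=\pi+s$.

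Let $f$ be a self-homotopy equivalence inducing $\varphi\in\Aut(\Gamma)$, and let $\Phi$ be the extension of $\varphi$ to $H$. By Zariski density, $\chi\circ\Phi=\chi$. By the conjugacy of Levi subgroups, $\Phi(T)=uTu^{-1}$ for some $u\in U$. The map $hT\mapsto\Phi(h)uT$ is a well-defined $\varphi$-equivariant diffeomorphism of $H/T$. It descends to a diffeomorphism $g$ of $M$ with $\pi\circ g=\pi+\chi(u)$, and $g$ is homotopic to $f$ since $M$ is aspherical. Choose $s$ so that $s+\chi(u)$ is irrational. Then $\psi_s\circ g$ covers an irrational rotation and therefore has no periodic point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The group $\pi_1(M)$ embeds in some $\GL_n(\Z)$ by the Auslander--Swan theorem \cite[Chapter~5]{Segal}. Let $\Lambda$ be the subgroup given by Theorem~\ref{thm:virtual}, and $\widehat M$ the corresponding cover. Any epimorphism $\Lambda/\Fit(\Lambda)\to\Z$ gives an invariant character of $\Lambda$, so $\widehat M$ is aperiodic by Proposition~\ref{pps:aperiodic}. The Nielsen numbers vanish by homotopy invariance. Finally, by Kelly's theorem \cite{Kelly}, a homeomorphism $h$ of a closed manifold of dimension at least five is isotopic to one with exactly $N(h)$ fixed points.
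\end{proof}

For the rest of this section let $F=\Q(\sqrt5)$, with conjugation $x\mapsto\bar x$, and let $\eta=(1+\sqrt5)/2$. Note that $\eta\bar\eta=-1$.

\begin{exm}\label{exm:sharp}
Let $M$ be the $3$-dimensional solvmanifold with fundamental group $\Z[\eta]\rtimes\langle\eta^2\rangle$; compare \cite{GW03}. A subgroup of finite index is isomorphic to $\Lambda=I\rtimes\langle\eta^{2k}\rangle$, where $I$ is its intersection with $\Z[\eta]$. If $c\in F^\times$ satisfies $c\bar I\subseteq I$ and $c\bar c\neq1$, then $\varphi(x,u)=(c\bar x,\bar u)$ is an injective endomorphism of $\Lambda$. It inverts the quotient $\Lambda/I\cong\Z$. For each $u$ the map $x\mapsto uc\bar x$ has square $c\bar c$, so it does not have eigenvalue~$1$. Hence $R(\varphi)<\infty$. The corresponding self-map then has Nielsen number $R(\varphi)>0$, by the Anosov relation for $\mathcal{NR}$-solvmanifolds recalled in \cite[Theorem~2.3]{LS}.

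We can always take for $c$ a suitable integer. So every finite cover of $M$ has a self-map of nonzero degree and positive Nielsen number. If the cover is regular, then $I$ is an ideal of $\Z[\eta^2]=\Z[\eta]$ and hence principal. We may then assume $I=\Z[\eta]$ and take $c=\eta$, which makes $\varphi$ an automorphism. Thus no regular finite cover of $M$ is aperiodic.
\end{exm}

\subsection{Proof of Theorem~\ref{thm:range}}

As in \cite{LS}, the golden ratio will provide the invariant character. In place of the unitriangular matrices used there we take a much smaller nilpotent group. Its Lie algebra is a rational form of a truncation of the positive part of the affine Lie algebra of $\mathfrak{sl}_2$.

Fix $d\geq2$ and put $c=\lfloor2^d/3\rfloor$. For $i\geq 1$ consider the following matrices over $F[\tau]/(\tau^{c+1})$:
\begin{align*}
X_i(x)&=\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix}\tau^i &&(i\text{ odd},\ x\in F),\\
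Y_i(y)&=\begin{pmatrix}y&0\\0&-y\end{pmatrix}\tau^i &&(i\text{ even},\ y\in\Q\sqrt5).
\end{align*}
They span a graded nilpotent Lie algebra $\fn=\fn_1\oplus\dots\oplus\fn_c$ over $\Q$, in which the $Y_i(y)$ commute and
\begin{equation}\label{eq:brackets}
[X_i(x),X_j(z)]=Y_{i+j}(x\bar z-\bar xz),\qquad [Y_i(y),X_j(x)]=X_{i+j}(2yx).
\end{equation}

\begin{lem}\label{lem:lie}
The Lie algebra $\fn$ has derived length $d-1$ and dimension at most $2^{d-1}$. Moreover $\fn/[\fn,\fn]\cong\fn_1\cong F$.
\end{lem}

\begin{proof}
By \eqref{eq:brackets}, $[\fn_i,\fn_j]$ is zero if $i$ and $j$ are both even, and is $\fn_{i+j}$ otherwise. So the derived algebra of $\fn_{\geq i}$ is $\fn_{\geq2i}$ for odd $i$, and $\fn_{\geq2i+1}$ for even $i$. By induction the $k$-th derived algebra of $\fn$ is $\fn_{\geq c_k}$, where $c_k=\lfloor2^{k+2}/3\rfloor$ runs through $1,2,5,10,21,\dots$. The claims follow, since $c=c_{d-2}$ and $\dim\fn=\lceil3c/2\rceil\leq2^{d-1}$.
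\end{proof}

By \eqref{eq:brackets} and $\eta\bar\eta=-1$, the formulas
\[
\theta(X_{2i+1}(x))=X_{2i+1}((-1)^i\eta x),\qquad \theta(Y_{2i}(y))=Y_{2i}((-1)^iy)
\]
define an automorphism of $\fn$. It maps onto itself the Lie ring $\fn_\Z$ of elements with parameters in $\Z[\eta]$. Let $b$ be a common denominator of the coefficients of the Baker--Campbell--Hausdorff series up to degree $c$. Then $N=\exp(b\,\fn_\Z)$ is a finitely generated torsion-free nilpotent group with rational Lie algebra $\fn$, and $\theta$ acts on it. For $j\geq0$ set
\[
\Gamma_{d,j}=(N\rtimes_\theta\Z)\times\Z^j.
\]

\begin{pps}\label{pps:explicit}
The group $\Gamma=\Gamma_{d,j}$ has an invariant character. Its subgroups of finite index all have derived length $d$, and none of them is nilpotent.
\end{pps}

\begin{proof}
Let $\Lambda\leq\Gamma$ have finite index. Then $(\Lambda\cap N)^{\mathrm{ab}}\otimes\Q\cong\fn/[\fn,\fn]\cong F$, and some element of $\Lambda$ acts on this space as multiplication by $\eta^k$ with $k\neq0$. Since $\eta^k-1$ is invertible, $\Lambda$ is not nilpotent and $[\Lambda,\Lambda]$ has finite index in $N$. So $[\Lambda,\Lambda]$ has the derived length of $\fn$, and $\Lambda$ has derived length $d$.

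In particular $N_\Gamma=N$ and $V_\Gamma=F$. Let $\chi\colon\Gamma\to\Z$ be the projection to the factor acting through $\theta$. If $\chi(\gamma)=k$, the eigenvalues of $\rho(\gamma)$ are $\eta^k$ and $(-1)^k\eta^{-k}$. For odd $k$, no other integer gives the same pair. By \eqref{eq:natural}, every $\varphi\in\Aut(\Gamma)$ therefore satisfies $\chi(\varphi(\gamma))=\chi(\gamma)$ whenever $\chi(\gamma)$ is odd. These $\gamma$ generate $\Gamma$, so $\chi$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
\eqref{range1} The hypothesis means that $n\geq2^{d-1}+1$, so $j=n-1-\dim\fn$ is nonnegative. The group $\Gamma_{d,j}$ is the fundamental group of a solvmanifold of dimension $n$. Now apply Propositions~\ref{pps:explicit} and~\ref{pps:aperiodic}.

\eqref{range2} Let $\Gamma$ be the fundamental group of a solvmanifold of dimension $n$ and derived length $d$. Then $N_\Gamma$ is torsion-free nilpotent and has infinite index. Its Hirsch length, and hence its nilpotency class, is at most $n-1$. On the other hand,
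\[
1\neq\Gamma^{(d-1)}\leq N_\Gamma^{(d-2)}\leq\gamma_{2^{d-2}}(N_\Gamma).
\]
Thus $2^{d-2}<n$, that is, $d\leq\lceil\log_2n\rceil+1$.

\eqref{range3} Pass to a finite cover of derived length $d$ and apply Theorem~\ref{thm:cover} to it.
\end{proof}

\begin{rmk}\label{rmk:plustwo}
With ordinary instead of virtual derived length, we obtain the analogue of \eqref{range3} at the cost of two dimensions. Let $\Gamma$ be the fundamental group of any solvmanifold of dimension $n$ and derived length $d\geq2$, and choose an epimorphism $\chi\colon\Gamma\to\Z$. The eigenvalues of $\rho(\Gamma)$ lie in a number field $K$. Choose a real quadratic unit $\varepsilon>1$ of norm $-1$ outside $K$, and let $\Lambda=\Z[\varepsilon]\rtimes\Gamma$, where $\gamma$ acts as $\varepsilon^{\chi(\gamma)}$. Then $\Lambda$ is the fundamental group of a solvmanifold of dimension $n+2$, exponential growth and derived length $d$, and $V_\Lambda=\Q(\varepsilon)\oplus V_\Gamma$. The argument of Proposition~\ref{pps:explicit}, applied to the eigenvalues outside $K$, shows that $\chi$ gives an invariant character of $\Lambda$.

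We do not know the least dimension of a solvmanifold of given derived length. The corresponding problem for Lie algebras is discussed by Burde \cite{Burde}, who gives soluble Lie algebras of derived length $d$ and dimension $2^{d-1}$ for $d\geq 3$.
\end{rmk}

\section{Soluble matrix groups, lattices, reversing symmetries}\label{sec:prelim}

For a ring $\cR=\Z[1/m]$, an \emph{$\cR$-lattice} in a finite-dimensional $\Q$-vector space is a finitely generated $\cR$-submodule that spans the space.

\subsection{Subgroups of finite index}

Call a finitely generated soluble group $\Gamma\leq\GL_n(\Q)$ \emph{admissible} if its Zariski closure is connected and the subgroup $\cE\leq\overline\Q^\times$ generated by the eigenvalues of all its elements is torsion-free. A subgroup of finite index in an admissible group is admissible, with the same Zariski closure.

Every finitely generated virtually soluble subgroup of $\GL_n(\Q)$ has an admissible subgroup of finite index. Indeed, first intersect it with the identity component of its Zariski closure. The result can be triangularized by the Lie--Kolchin theorem, and its diagonal entries generate a finitely generated abelian group. Now keep only the elements whose diagonal entries lie in a fixed torsion-free subgroup of finite index of this group.

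The next lemma collects standard facts.

\begin{lem}\label{lem:structure}
Let $\Gamma\leq\GL_n(\Q)$ be admissible.
\begin{enumerate}
\item\label{str1} The space $V_\Gamma$ has finite dimension, and the eigenvalues of $\rho(\Gamma)$ lie in $\cE$. For some ring $\cR=\Z[1/m]$, the module $\cR L_\Gamma$ is an $\cR$-lattice in $V_\Gamma$.
\item\label{str2} If $\Lambda\leq\Gamma$ has finite index, then $N_\Lambda=\Lambda\cap N_\Gamma$, and the inclusion identifies $V_\Lambda$ with $V_\Gamma$.
\item\label{str3} The map $\rho_s$ that sends $\gamma$ to the semisimple part of $\rho(\gamma)$ is a homomorphism. Its kernel is nilpotent and equals $\Fit(\Gamma)$. Its image $A_\Gamma\leq\GL(V_\Gamma)$ is free abelian of finite rank.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mb N$ be the commutator subgroup of the Zariski closure of $\Gamma$. It is a unipotent $\Q$-group; let $\fn\subseteq\Mat_n(\Q)$ be its Lie algebra. By the Mal'cev correspondence, if $P\leq\mb N(\Q)$ is Zariski dense in $\mb N$, then every element of $\mb N(\Q)$ has a positive power in $P$. Applying this also to $[P,P]\leq[\mb N,\mb N](\Q)$, we see that the logarithm induces an isomorphism $P^{\mathrm{ab}}\otimes\Q\cong\fn/[\fn,\fn]$.

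Let $\Lambda\leq\Gamma$ have finite index. Then $[\Lambda,\Lambda]$ is Zariski dense in $\mb N$, so $\Lambda\cap\mb N\subseteq N_\Lambda$. Conversely, suppose that $\gamma\in\Lambda$ and $\gamma^k\in[\Lambda,\Lambda]$ with $k\geq1$. As $\cE$ is torsion-free, $\gamma$ is unipotent, and $\log\gamma=\frac1k\log\gamma^k\in\fn$. Hence $N_\Lambda=\Lambda\cap\mb N$ and $V_\Lambda=\fn/[\fn,\fn]$. This proves \eqref{str2}.

The representation $\rho$ is induced by conjugation on $\fn$, so the eigenvalues of $\rho(\gamma)$ are quotients of eigenvalues of $\gamma$. Choose a multiple $m$ of $n!$ with $\Gamma\leq\GL_n(\Z[1/m])$. Then $\log N_\Gamma$ lies in the finitely generated $\cR$-module $\fn\cap\Mat_n(\cR)$. This proves \eqref{str1}.

Since $\rho(\Gamma)$ is abelian, $\rho_s$ is a homomorphism with abelian image. This image is finitely generated, and it is torsion-free by \eqref{str1}. The group $\ker\rho_s$ contains $N_\Gamma$. It acts unipotently on $\fn/[\fn,\fn]$, hence on all lower central factors of $\fn$. So the lower central series of $\fn$ can be refined to a series of ideals on whose factors $\ker\rho_s$ acts trivially. As $\Gamma/N_\Gamma$ is abelian, it follows that $\ker\rho_s$ is nilpotent. Conversely, if $P\trianglelefteq\Gamma$ is nilpotent, then so is $PN_\Gamma$ by Fitting's theorem, and $P$ acts unipotently on $V_\Gamma$. Thus $\ker\rho_s=\Fit(\Gamma)$.
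\end{proof}

Every sublattice of $\cR L_\Gamma$, whether or not it is invariant under $\Gamma$, comes from a subgroup of finite index.

\begin{lem}\label{lem:realize}
With $\Gamma$ and $\cR$ as above, let $L\subseteq\cR L_\Gamma$ be an $\cR$-lattice in $V_\Gamma$. Then there is a subgroup $\Gamma_1\leq\Gamma$ of finite index with $\cR L_{\Gamma_1}=L$.
\end{lem}

\begin{proof}
Choose an integer $e\geq1$ with $e\cR L_\Gamma\subseteq L$. Let $N_0\leq N_1$ be the preimages in $N_\Gamma$ of $e\cR L_\Gamma$ and of $L$. Then $N_0$ is normal in $\Gamma$, and $N_\Gamma/N_0$ is finite. The finitely generated group $\Gamma/N_0$ thus has finite commutator subgroup, so its centre has finite index. Let $C$ be a torsion-free subgroup of finite index in this centre, and let $\Gamma_1$ be the preimage in $\Gamma$ of $C\cdot(N_1/N_0)$.

Since $C$ meets the finite group $N_\Gamma/N_0$ trivially, we have $\Gamma_1\cap N_\Gamma=N_1$. By Lemma~\ref{lem:structure}\eqref{str2} we get $L_{\Gamma_1}=L_\Gamma\cap L$. Every element of $L$ is carried into $L_\Gamma$ by a power of $m$, so $\cR L_{\Gamma_1}=L$.
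\end{proof}

\subsection{Lattices with few symmetries}

Finitely many symmetries other than $\pm1$ are easy to destroy.

\begin{lem}\label{lem:sublattice}
Let $A$ be free abelian of finite positive rank, and let $W\leq\GL(A\otimes\Q)$ be a finite group. Then $A$ has a subgroup $A_1$ of finite index whose stabilizer in $W$ is contained in $\{\pm1\}$.
\end{lem}

\begin{proof}
The elements $w\in W\setminus\{\pm1\}$ are not scalar, so their eigenvectors lie in finitely many proper subspaces. Choose $x\in A$ outside these subspaces. The elements $x\wedge wx$ of $\bigwedge^2(A\otimes\Q)$ are then nonzero, and for a large integer $k$ none of them lies in $k\bigwedge^2A$. Put $A_1=\Z x+kA$. If $wx\in A_1$, then $x\wedge wx\in k\bigwedge^2A$, which forces $w=\pm1$.
\end{proof}

The symmetry $-1$ preserves every subgroup, and excluding it is the heart of the matter. We say that $g$ \emph{reverses} $a$ if $gag^{-1}=a^{-1}$. It has been known since Latimer and MacDuffee \cite{LM} that conjugacy of integer matrices is governed by ideal classes of orders, and reversibility in $\GL_2(\Z)$ is studied in \cite{BR}. Accordingly, we look for an ideal class that is moved by a given involution. We find one in an order whose conductor has many prime factors.

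\begin{lem}\label{lem:ideal}
Let $E$ be a finite product of number fields, let $\sigma$ be a ring automorphism of $E$ of order two, and let $\cR=\Z[1/m]$. There is an $\cR$-lattice $I\subset E$ such that $I\neq c\,\sigma(I)$ for all $c\in E^\times$.
\end{lem}

\begin{proof}
The integral closure $\cO$ of $\cR$ in $E$ is a $\sigma$-invariant $\cR$-lattice. By the $S$-unit theorem, $\cO^\times$ is generated by finitely many elements, say $s$. Choose $s+1$ distinct primes $p\nmid m$ that split completely in $\Q(\sqrt{-3})$ and in every factor of $E$, and let $f$ be their product. Consider the homomorphism
\[
\partial\colon(\cO/f\cO)^\times\longrightarrow Q=\frac{(\cO/f\cO)^\times}{(\cR/f\cR)^\times}=\prod_{p\mid f}\frac{(\cO/p\cO)^\times}{\F_p^\times},\qquad u\mapsto[u\,\sigma(u)^{-1}].
\]
For $p\mid f$, the ring $\cO/p\cO$ is a product of copies of $\F_p$, indexed by the homomorphisms $E\to\Q_p$. These homomorphisms separate the points of $E$, so $\sigma$ permutes them nontrivially. Say it interchanges the first two. Since $p\equiv1\pmod3$, there is $z\in\F_p^\times$ of order three. For $u=(z,1,\dots,1)$ we get
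\[
u\,\sigma(u)^{-1}=(z,z^{-1},1,\dots,1),
\]
which has order three modulo the diagonal subgroup $\F_p^\times$. Hence the image of $\partial$ contains $(\Z/3\Z)^{s+1}$. It is therefore not contained in the image of $\cO^\times$ in $Q$, an abelian group generated by $s$ elements.

Pick $u\in\cO$, invertible modulo $f$, such that $\partial u$ is not in the image of $\cO^\times$, and put
\[
I=\cR u+f\cO.
\]
Then $\cO I=\cO=\cO\,\sigma(I)$. Suppose that $I=c\,\sigma(I)$. Multiplying by $\cO$ gives $\cO=c\,\cO$, so $c\in\cO^\times$. Moreover $u\equiv rc\,\sigma(u)\pmod{f\cO}$ for some $r\in\cR$, which must be invertible modulo $f$. Thus $\partial u=[c]$, contrary to the choice of $u$.
\end{proof}

\begin{pps}\label{pps:irreversible}
Let $V$ be a finite-dimensional $\Q$-vector space, let $a\in\GL(V)$ be semisimple with $a^2\neq1$, and let $\cR=\Z[1/m]$. There is an $\cR$-lattice $L\subset V$ such that no $g\in\GL(V)$ with $gL=L$ reverses $a$.
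\end{pps}

\begin{proof}
We may assume that some element of $\GL(V)$ reverses $a$. Let $\lambda\neq\pm1$ be an eigenvalue of $a$, and let $P$ and $P^*$ be the minimal polynomials of $\lambda$ and $\lambda^{-1}$ over $\Q$. Put
\[
V'=\ker P(a)+\ker P^*(a),\qquad E=\Q[a|_{V'}].
\]
The algebra $E$ is a field if $P=P^*$, and otherwise a product of two fields of equal degree. An element $g$ reversing $a$ interchanges $\ker P(a)$ and $\ker P^*(a)$. These spaces thus have equal dimension, so $V'$ is a free $E$-module, and $gV'=V'$. Conjugation by $g$ induces the automorphism $\sigma$ of $E$ that inverts $a|_{V'}$. It does not depend on $g$, and it has order two because $\lambda\neq\lambda^{-1}$. We have $g(xv)=\sigma(x)g(v)$ for $x\in E$ and $v\in V'$.

Take $I$ from Lemma~\ref{lem:ideal}. The ring $\mathfrak o=\{x\in E\mid xI\subseteq I\}$ is an $\cR$-lattice in $E$. Choose an $E$-basis $v_1,\dots,v_r$ of $V'$ and put
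\[
L'=Iv_1\oplus\mathfrak ov_2\oplus\dots\oplus\mathfrak ov_r.
\]
Let $L$ be the direct sum of $L'$ and any $\cR$-lattice in a complement of $V'$, so that $L\cap V'=L'$. Write $\det\colon(V')^r\to E$ for the determinant in the chosen basis. Its set of values on $(L')^r$ is exactly $I$. If $g$ reverses $a$, then
\[
\det(gw_1,\dots,gw_r)=c\,\sigma(\det(w_1,\dots,w_r)),\qquad c=\det(gv_1,\dots,gv_r)\in E^\times.
\]
If also $gL=L$, then $gL'=L'$ and hence $I=c\,\sigma(I)$, which is impossible.
\end{proof}

\section{Theorem~\ref{thm:virtual} and its proof}\label{sec:proof}

We shrink $\Gamma$ in two steps. The first makes its lattice in $V_\Gamma$ irreversible. The second keeps that lattice and removes all symmetries of $\Gamma/\Fit(\Gamma)$ except possibly inversion, which the first step has already excluded.

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Being finitely generated, $\Gamma$ is linear over a number field, and hence over $\Q$ by restriction of scalars. Passing to a subgroup of finite index, we may assume that $\Gamma$ is admissible. Let $V=V_\Gamma$, and let $\cE$, $\cR$ and $\rho_s$ be as in Lemma~\ref{lem:structure}. Since $\Gamma$ is not nilpotent, the free abelian group $A_\Gamma$ is nontrivial. Fix $a\in A_\Gamma\setminus\{1\}$.

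\smallskip
\noindent\textbf{Step 1: the lattice.}
Let $L\subset V$ be the $\cR$-lattice that Proposition~\ref{pps:irreversible} provides for $a$. Multiplying $L$ by a nonzero integer does not change its stabilizer, so we may assume $L\subseteq\cR L_\Gamma$. By Lemma~\ref{lem:realize} there is a subgroup $\Gamma_1\leq\Gamma$ of finite index with $\cR L_{\Gamma_1}=L$. The group $A=\rho_s(\Gamma_1)$ has finite index in $A_\Gamma$.

\smallskip
\noindent\textbf{Step 2: the abelian quotient.}
The group $A$ is diagonalizable over $\overline\Q$. Let $\Omega$ be the finite set of characters $A\to\cE$ that occur in $V\otimes\overline\Q$, regarded as linear maps $A\otimes\Q\to\cE\otimes\Q$. Their common kernel is zero, because $A$ acts faithfully and $\cE$ is torsion-free. Therefore the group
\[
W=\{w\in\GL(A\otimes\Q)\mid\Omega\circ w=\Omega\}
\]
acts faithfully on $\Omega$, and so it is finite. Choose $A_1\leq A$ as in Lemma~\ref{lem:sublattice} and define
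\[
\Lambda=\{\gamma\in\Gamma_1\mid\rho_s(\gamma)\in A_1\}.
\]
This subgroup has finite index in $\Gamma$ and contains $N_{\Gamma_1}$. By Lemma~\ref{lem:structure},
\[
N_\Lambda=N_{\Gamma_1},\qquad V_\Lambda=V,\qquad \cR L_\Lambda=L,
\]
and $\rho_s$ identifies $\Lambda/\Fit(\Lambda)$ with $A_1$, which is free abelian of positive rank.

\smallskip
\noindent\textbf{Step 3: the automorphisms.}
Let $\varphi\in\Aut(\Lambda)$ and put $g=\varphi_V$. By \eqref{eq:natural} we have $gL=L$ and, taking semisimple parts,
\[
g\,\rho_s(\gamma)\,g^{-1}=\rho_s(\varphi(\gamma))\qquad\text{for all }\gamma\in\Lambda.
\]
So the automorphism $\overline\varphi$ that $\varphi$ induces on $A_1$ is conjugation by $g$. It permutes the characters of $A_1$ occurring in $V\otimes\overline\Q$. Its extension to $A_1\otimes\Q=A\otimes\Q$ therefore lies in $W$. By the choice of $A_1$, the map $\overline\varphi$ is the identity or inversion.

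Suppose it is inversion. Choose $k\geq1$ with $a^k\in A_1$. Then $gag^{-1}$ and $a^{-1}$ are semisimple, have their eigenvalues in $\cE$, and have the same $k$-th power $a^{-k}$. The $k$-th power map of $\cE$ is injective. Hence, for each $\mu\in\cE$, the $\mu$-eigenspaces of both $gag^{-1}$ and $a^{-1}$ equal the $\mu^k$-eigenspace of $a^{-k}$. It follows that $gag^{-1}=a^{-1}$, contrary to the choice of $L$.

Thus $\overline\varphi$ is the identity. Any epimorphism $A_1\to\Z$ now yields an invariant character of $\Lambda$, so $\Lambda$ has property~$\Ri$.
\end{proof}

\begin{rmk}
The theorem fails over global function fields. Every subgroup of finite index in the lamplighter group $C_5\wr\Z\leq\GL_2(\F_5(t))$ is isomorphic to some $C_5^k\wr\Z$, because the rings $\F_5[t^{k},t^{-k}]$ are principal ideal domains. None of these groups has~$\Ri$ \cite{GW06}.
\end{rmk}

\section{The conjecture on soluble arithmetic groups}\label{sec:arith}

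Write $\mb B=\mb U\rtimes\mb T$, where $\mb T$ is a split maximal torus, and let $x_\alpha\colon\mathbb G_a\to\mb U$ parametrize the root subgroup of the positive root $\alpha$. Fix a cocharacter $\mu$ of $\mb T$ such that $n_\alpha=\langle\alpha,\mu\rangle>0$ for all positive roots.

\subsection{Proof of Theorem~\ref{thm:conj}\eqref{conj1}}

Let $\K$ be a number field and let $\Gamma\leq\mb B(\K)$ be $S$-arithmetic. If $S$ contains no finite place, then $\Gamma$ is commensurable with a soluble group of integer matrices. It is then virtually polycyclic by Mal'cev's theorem \cite[Chapter~2]{Segal}.

Otherwise, a generator $u$ of a principal power of a prime ideal in $S$ is an $S$-unit with $|N_{\K/\Q}(u)|>1$. Replacing $u$ by a power, we may assume that $h=\mu(u)$ lies in $\Gamma$. For each $r\in\K$ there is an integer $j\geq1$ with $x_\alpha(jr)\in\Gamma$, and then
\[
x_\alpha((u^{n_\alpha}-1)r)^j=[h,x_\alpha(jr)]\in[\Gamma,\Gamma].
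\]
The elements of the nilpotent group $\mb U(\K)$ with a positive power in $[\Gamma,\Gamma]$ form a subgroup, and we have just seen that it contains all root subgroups. So $\mb U(\K)$ is the rational Mal'cev completion of $[\Gamma,\Gamma]$.

Every $\varphi\in\Aut(\Gamma)$ therefore induces a $\Q$-linear automorphism of the Lie algebra $\mathfrak u$ of $\mb U(\K)$, which conjugates $\Ad(\gamma)$ to $\Ad(\varphi(\gamma))$. The homomorphism $\delta(\gamma)=\det_\Q(\Ad(\gamma)|_{\mathfrak u})$ is thus constant on $\varphi$-twisted conjugacy classes. Its image is infinite, since $\delta(h)=\prod_\alpha N_{\K/\Q}(u)^{n_\alpha}$. Hence $R(\varphi)=\infty$. \qed

\subsection{Automorphisms with finite Reidemeister number}

In positive characteristic we compose a field automorphism that permutes $S$ cyclically with multiplication by a constant. For two places this is the construction of Gon\c{c}alves and Wong \cite{GW06} for lamplighter groups; see also \cite{LS2}. With more places the groups become finitely presented, by the following result.

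\begin{thm}[Bux \cite{Bux}]\label{thm:bux}
Let $\mb B$ be a Borel subgroup scheme of a Chevalley group scheme, and let $\cO_S$ be the ring of $S$-integers of a global function field, where $S$ is finite and nonempty. Then $\mb B(\cO_S)$ is of type $\mathtt F_{|S|-1}$.
\end{thm}

The same follows for split reductive $\mb G$, because the $\cO_S$-points of $\mb B\cap[\mb G,\mb G]$ form a normal subgroup of $\mb B(\cO_S)$ with finitely generated abelian quotient. Subgroups of finite index in $\mb B(\cO_S)$ are again of type $\mathtt F_{|S|-1}$. They contain infinite elementary abelian groups, so they are not virtually polycyclic. It thus suffices to find such subgroups without~$\Ri$.

\begin{lem}\label{lem:finiteR}
Let $\varphi$ be an automorphism of $U\rtimes D$ with $\varphi(U)=U$ and $\varphi(D)=D$. For $h\in D$ define $\psi_h\in\Aut(U)$ by $\psi_h(y)=h\varphi(y)h^{-1}$. Suppose that $U$ has a finite central series, invariant under all $\psi_h$, such that each $1-\psi_h$ is surjective on each factor. Then $R(\varphi)=R(\varphi|_D)$.
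\end{lem}

\begin{proof}
Fix $h\in D$. We claim that each $x\in U$ has the form $y\psi_h(y)^{-1}$. By induction on the length of the series, $x=y\psi_h(y)^{-1}z$ with $z$ in its last nontrivial term. Write $z=w\psi_h(w)^{-1}$ with $w$ in that term. As $w$ is central in $U$, we get $x=(yw)\psi_h(yw)^{-1}$, proving the claim.

If $x=y\psi_h(y)^{-1}$, then $xh=yh\varphi(y)^{-1}$. So each coset $Uh$ lies in a single twisted conjugacy class, and the projection to $D$ is bijective on twisted conjugacy classes.
\end{proof}

\begin{lem}\label{lem:units}
Let $\sigma$ be an $\F_q$-automorphism of $\F_q(t)$ of order $m\geq2$, let $S_0$ be a $\sigma$-orbit consisting of $m$ places, and let $\cO_0$ be the ring of $S_0$-integers. Put $\Theta=\{u^{q-1}\mid u\in\cO_0^\times\}$.
\begin{enumerate}
\item\label{units1} The group $\Theta\cong\Z^{m-1}$ is $\sigma$-invariant and has finite index in $\cO_0^\times$. Moreover $R(\sigma|_\Theta)<\infty$.
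\item\label{units2} Let $u\in\Theta$, and let $C\in\GL_\ell(\F_q)$ be such that $1-C^m$ is invertible. Define $\psi(x)=uC\sigma(x)$ for $x\in\cO_0^\ell$. Then $1-\psi$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence of \eqref{units1} holds because $\cO_0^\times\cong\F_q^\times\times\Z^{m-1}$. For $u\in\cO_0^\times$ put $\nu(u)=u\,\sigma(u)\cdots\sigma^{m-1}(u)$. This $\sigma$-invariant element has the same valuation at all places of $S_0$, and valuation zero elsewhere. Principal divisors have degree zero, so $\nu(u)\in\F_q^\times$. Hence $\nu$ is trivial on $\Theta$.

A fixed point $u\in\Theta$ of $\sigma$ satisfies $u^m=\nu(u)=1$, so $u=1$. Thus $1-\sigma$ is injective on $\Theta$ and has finite cokernel, which proves \eqref{units1}. In \eqref{units2} we have $\psi^m=\nu(u)C^m=C^m$. So the commuting maps $1-\psi$ and $1+\psi+\dots+\psi^{m-1}$ have the bijective product $1-C^m$.
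\end{proof}

\begin{exm}
In every characteristic, $\sigma(t)=1/(1-t)$ defines an automorphism of order three that permutes the places $0,1,\infty$ cyclically. Take $q=3$, $\ell=1$ and $C=-1$. The two lemmas show that the finitely presented group
\[
\F_3[t,t^{-1},(t-1)^{-1}]\rtimes\langle t^2,(t-1)^2\rangle
\]
has an automorphism with finite Reidemeister number, namely $\varphi(x,u)=(-\sigma(x),\sigma(u))$. Since $\sigma$ acts on $\Theta$ with characteristic polynomial $X^2+X+1$, we have $R(\varphi)=3$.
\end{exm}

\subsection{Proof of Theorem~\ref{thm:conj}\eqref{conj2}}

Let $\K$ have characteristic $p$, field of constants $\F_q$ and genus $g$. We refer to \cite{Rosen} for the facts on function fields used here. There are places of every sufficiently large degree, so we can choose a place $P$ of prime degree $\ell>\max\{3,p,2g\}$. By Riemann--Roch, some $t\in\K$ has pole divisor $P$. Then $\K$ has degree $\ell$ over $\K_0=\F_q(t)$, and it is separable over $\K_0$ because $\ell\neq p$. Let $\sigma\in\Aut(\K_0)$ be given by $\sigma(t)=1/(1-t)$.

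\begin{lem}
There is a $\sigma$-orbit $S_0$ of three places of $\K_0$, all inert in $\K$.
\end{lem}

\begin{proof}
Extend $\sigma$ to an automorphism of a separable closure of $\K$, and put $\K^{(i)}=\sigma^i(\K)$ for $i=0,1,2$. A place of $\K_0$ is inert in all three fields if and only if all places in its $\sigma$-orbit are inert in $\K$.

Let $G$ be the Galois group over $\K_0$ of a finite Galois extension containing the three fields, and let $G_\ell$ be a Sylow $\ell$-subgroup. For each $i$, the group $G$ acts transitively on the $\ell$ embeddings of $\K^{(i)}$ over $\K_0$. So $G_\ell$ acts on them through a group of order $\ell$ generated by an $\ell$-cycle. The kernels of these three actions have index $\ell>3$ in $G_\ell$, and so do not cover it. Hence some element of $G$ acts as an $\ell$-cycle in all three actions. By Chebotarev's theorem, the places of $\K_0$ that are inert in all $\K^{(i)}$ have positive Dirichlet density.

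With finitely many exceptions, a place fixed by $\sigma$ has residue degree three over the fixed field of $\sigma$. Such places have Dirichlet density zero. So one of the places found above is not fixed by $\sigma$, and we take its orbit.
\end{proof}

Let $S$ consist of the three places of $\K$ above $S_0$, and let $\cO_0$ and $\Theta$ be as in Lemma~\ref{lem:units}. The ring $\cO_S$ is the integral closure of $\cO_0$ in $\K$. It is a finitely generated $\cO_0$-module of rank $\ell$, so it has a submodule $U\cong\cO_0^\ell$ of finite index. Both $\Theta$ and $\cO_S^\times$ are finitely generated of rank two. Therefore $\Gamma=U\rtimes\Theta$ has finite index in $\cO_S\rtimes\cO_S^\times$, which is $\mb B(\cO_S)$ for $\mb G=\PGL_2$. By Theorem~\ref{thm:bux}, $\Gamma$ is finitely presented.

Let $C\in\GL_\ell(\F_q)$ represent multiplication by a generator of $\F_{q^\ell}^\times$. Since $q^\ell-1>3$, the matrix $1-C^3$ is invertible. Identifying $U$ with $\cO_0^\ell$, define
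\[
\varphi(x,u)=(C\sigma(x),\sigma(u)).
\]
This is an automorphism of $\Gamma$, because $C\sigma(ux)=\sigma(u)C\sigma(x)$. By Lemmas~\ref{lem:finiteR} and~\ref{lem:units}, $R(\varphi)=R(\sigma|_\Theta)<\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:conj}\eqref{conj3}}

We take $\mb B$, $\mb T\cong\mathbb G_m^r$ and the $x_\alpha$ to be defined over $\F_p$. Choose $m>k$ coprime to $p$, and then a power $q$ of $p$ such that $m$ divides $q-1$ and $q-1>mn_\alpha$ for all positive roots $\alpha$. Let $z$ generate $\F_q^\times$ and put $c=\mu(z)\in\mb T(\F_q)$. Then
\[
\alpha(c)^m=z^{mn_\alpha}\neq1\qquad\text{for all positive roots }\alpha.
\]
Let $\zeta\in\F_q^\times$ have order $m$, and let $\sigma(t)=\zeta t$. The $m$ zeros of $t^m-1$ form a $\sigma$-orbit $S_0$. With $\cO_0$ and $\Theta$ as in Lemma~\ref{lem:units}, put
\[
D=\Theta^r\leq\mb T(\cO_0),\qquad\Gamma=\mb U(\cO_0)\rtimes D.
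\]
The group $\Gamma$ has finite index in $\mb B(\cO_0)$, so it is of type $\mathtt F_{m-1}$ and hence of type $\mathtt F_k$.

The formula $\varphi(\gamma)=c\,\sigma(\gamma)\,c^{-1}$ defines an automorphism of $\Gamma$ that preserves both factors. It acts as $\sigma$ on $D$, so $R(\varphi|_D)<\infty$ by Lemma~\ref{lem:units}\eqref{units1}. Filtering by the height of roots gives a central series of $\mb U(\cO_0)$ that is invariant under $\varphi$ and $D$. Its factors are direct sums of copies of $\cO_0$, one for each root of the given height. For $h\in D$, the map $\psi_h$ acts on the copy belonging to $\alpha$ by
\[
x\mapsto\alpha(h)\,\alpha(c)\,\sigma(x),\qquad\text{where }\alpha(h)\in\Theta.
\]
By Lemma~\ref{lem:units}\eqref{units2} with $\ell=1$ and $C=\alpha(c)$, the map $1-\psi_h$ is bijective on this copy. Lemma~\ref{lem:finiteR} now gives $R(\varphi)<\infty$. \qed

\end{document}
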